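\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\newcommand{\h}{{\sf h}}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\Cap}{{\rm Cap}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\Test}{{\rm Test}(\X)}
\newcommand{\Hess}{{\rm Hess}\,}
\newcommand{\dive}{{\rm div}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\lip}{{\rm lip}\,}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\penalty-20\null\hfill$\blacksquare$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
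\newtheorem{remark}[theorem]{Remark}

\title{The rank-one theorem on ${\sf RCD}(K,\infty)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On $\RCD$ spaces, Alberti's rank-one theorem is known under an upper bound on the dimension. We prove it on every $\RCD(K,\infty)$ space, by following along the heat flow the Gram matrix of the gradients, defined up to sets of zero capacity. In the same generality we obtain the chain rule for Lipschitz functions of bounded $BV$ maps.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Alberti's rank-one theorem \cite{Alb}, which answered a question of De Giorgi and Ambrosio \cite{DGA}, states that the singular part of the derivative of a $BV$ map $F:\R^d\to\R^k$ has a polar matrix of rank one. Informally, where two $BV$ functions both vary in a singular way, they vary in the same direction. Further proofs were found by De Philippis and Rindler \cite{DPR}, using singular integrals, and by Massaccesi and Vittone \cite{MV}, using the rectifiability of graphs.

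On an $\RCD$ space $(\X,\sfd,\mm)$ even the statement requires care, since it concerns vector fields on an $\mm$-negligible set, which the tangent module of \cite{Gig} does not see. The remedy comes from the work of Debin, Gigli and Pasqualetto \cite{DGP}. They observed that the pointwise norms of regular vector fields are Sobolev functions, and that the quasi-continuous representatives of these norms suffice to build a module of vector fields defined up to sets of zero capacity. This module contains the polar vector of a $BV$ function. That was shown in \cite{BPS} for sets of finite perimeter in finite dimension, and by Brena and Gigli \cite{BG} on every $\RCD(K,\infty)$ space. In this language Antonelli, Brena and Pasqualetto \cite{ABP} proved the rank-one theorem on $\RCD(K,N)$ spaces with $N<\infty$. Under the same restriction, Vol'pert's chain rule \cite{Vol} for $C^1$ functions of $BV$ maps is proved in \cite{BG}.

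Those proofs rest on the doubling property, on Euclidean blow-ups and on the rectifiability of reduced boundaries. An $\RCD(K,\infty)$ space, such as a limit of manifolds with Ricci curvature at least $K$ and diverging dimensions, need not be doubling or locally compact, and it does not come with finite-dimensional slices. To the best of our knowledge, both the rank-one theorem and the chain rule have remained open for $N=\infty$.

Our goal is to prove them. The first can be expressed through total variations alone: on any $\RCD(K,\infty)$ space,
\begin{equation}\label{eq:intro}
|D(f+g)|+|D(f-g)|-2\big(|Df|\vee|Dg|\big)\ll\mm\qquad\text{for all }f,g\in BV(\X).
\end{equation}

\bigskip

The content of the paper is the following.
\begin{itemize}
\item[o)] We review the capacitary tangent module and the polar vector of a $BV$ function $f$. We then check that, for the heat flow $\h_t$, the gradient $\nabla\h_tf$ is close in $L^1(\mm)$ to the heat flow of $Df$ (Proposition \ref{prop:heat}).

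\item[i)] Given two $BV$ functions, we study the Gram matrix $G_t$ of the gradients of their heat flows. The idea of \cite{DGP} enters here as a tool, and not only as a language. The equation solved by $G_t$ contains a curvature measure that may be singular with respect to $\mm$, but $G_t$ is defined capacity-a.e., so nonlinear functions of $G_t$ can be integrated against this measure (Lemma \ref{lem:evol}). Two facts then combine:
\begin{itemize}
\item[a)] the norm $\sqrt{\tr G_t}$ dissipates only a finite amount of mass as $t$ runs over $(0,1)$;
\item[b)] where $G_t$ is far from having rank one, this dissipation controls the whole Hessians, because Hessians are symmetric.
\end{itemize}
Neither fact involves the dimension. Together they show that the gradients cannot concentrate, as $t\downarrow0$, in the region where they are far from parallel (Proposition \ref{prop:noconc}).

\item[ii)] From this we deduce \eqref{eq:intro} and the rank-one theorem (Theorem \ref{thm:rankone}), which is our main result. Example \ref{ex:tripod} shows that the curvature assumption cannot be replaced by doubling and a Poincar\'e inequality.

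\item[iii)] We define the one-sided values $F^\pm$ of a bounded $BV$ map $F$ and compute the derivative of $\varphi\circ F$ for every Lipschitz $\varphi$ (Theorem \ref{thm:chain}). This extends the Euclidean theorem of Ambrosio and Dal Maso \cite{ADM}. For merely Lipschitz $\varphi$ we do not know of an earlier version even when $N<\infty$. On Wiener spaces, chain rules were obtained in \cite{AMP}.
\end{itemize}

\bigskip

Several ingredients have precedents. Gaining in Kato's inequality from a differential constraint goes back to Stein and Weiss \cite{SW}. Such a gain was used to exclude singular parts, for martingales, by Janson \cite{Jan} and by Ayoush, Stolyarov and Wojciechowski \cite{ASW1,ASW2}; the last paper proves a martingale analogue of Alberti's theorem. Item i) is a parabolic version of that mechanism. Integrating quasi-continuous functions against the measure-valued $\Gamma_2$ is due to Savar\'e \cite{Sav} (see also \cite{BG2}), and near-equality in the Bakry--\'Emery estimate was applied to $BV$ theory in \cite{ABS}. In item iii), the use of a Leibniz rule to identify weak limits of the heat flow follows Ambrosio and Figalli \cite{AF}, and the algebraic step is the classical solution of the sine addition law \cite{Ste}.

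The chain rule is proved for bounded maps only, and the values $F^\pm$ are identified through weak limits. We make no claim on pointwise blow-ups or on the rectifiability of the jump set.

\section{Preliminaries}

Throughout, $(\X,\sfd,\mm)$ is an $\RCD(K,\infty)$ space. It is complete and separable, and $\mm$ has full support and is finite on bounded sets. Decreasing $K$ if needed, we take $K\leq0$. We use the calculus of \cite{Gig}. For a finite measure $\mu$ we write $\mu=\mu^a+\mu^s$ for its Lebesgue decomposition with respect to $\mm$.

\subsection{The heat flow}
The following facts are taken from \cite{AGS,AGMR,Sav}. For $t>0$ and $x\in\X$ the heat kernel $\h_t\delta_x$ is a probability measure, absolutely continuous with respect to $\mm$. For $\psi\in L^\infty(\mm)$ we always use the representative $\h_t\psi(x)=\int\psi\,\d\h_t\delta_x$. It is Lipschitz, with constant at most $C(K,t)\|\psi\|_\infty$, where $C(K,\cdot)$ is locally bounded on $(0,\infty)$. If $\psi\in C_b(\X)$, then $\h_t\psi\to\psi$ pointwise as $t\downarrow0$.

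For a finite signed measure $\sigma$, the function $\h_t\sigma\in L^1(\mm)$ is defined by
\[
\int\psi\,\h_t\sigma\,\d\mm=\int\h_t\psi\,\d\sigma\qquad\text{for every }\psi\in L^\infty(\mm).
\]
The map $\sigma\mapsto\h_t\sigma$ preserves order and total mass. For $f\in W^{1,2}(\X)$ we have $\h_tf\to f$ in $W^{1,2}(\X)$ and
\begin{equation}\label{eq:BE}
|\nabla\h_tf|\leq e^{-Kt}\,\h_t|\nabla f|\qquad\mm\text{-a.e.}
\end{equation}

The space $\Test$ consists of the bounded Lipschitz functions $f\in D(\Delta)$ with $\Delta f\in W^{1,2}(\X)$. It contains $\h_tf$ whenever $f\in L^2\cap L^\infty(\mm)$ and $t>0$. For $f,g\in\Test$ the tensor $\Hess f$ is symmetric, $\la\nabla f,\nabla g\ra\in W^{1,2}\cap L^\infty$, and
\begin{equation}\label{eq:hess}
\d\la\nabla f,\nabla g\ra=\Hess f(\nabla g,\cdot)+\Hess g(\nabla f,\cdot),
\end{equation}
see \cite[Section 3.3]{Gig}.

\subsection{Vector fields defined capacity-a.e.}
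We denote by $\Cap$ the $2$-capacity and by $\tilde\psi$ the quasi-continuous representative of $\psi\in W^{1,2}(\X)$. If $\psi_n\to\psi$ in $W^{1,2}(\X)$, then a subsequence of $(\tilde\psi_n)$ converges to $\tilde\psi$ $\Cap$-a.e.\ \cite[Theorem 1.20]{DGP}.

\begin{theorem}[Capacitary tangent module, {\cite[Theorem 2.6, Proposition 2.8]{DGP}}]\label{thm:DGP}
There are a Hilbert $L^0(\Cap)$-module $L^0_\Cap(T\X)$ and a linear map $\bar\nabla:\Test\to L^0_\Cap(T\X)$ such that:
\begin{itemize}
\item[i)] $\la\bar\nabla f,\bar\nabla g\ra$ is the quasi-continuous representative of $\la\nabla f,\nabla g\ra$;
\item[ii)] the sums $\sum_n\chi_{E_n}\bar\nabla f_n$, with $(E_n)$ a Borel partition of $\X$, are dense.
\end{itemize}
\end{theorem}

Let $\mu\ll\Cap$ be a finite Borel measure. Identifying $v$ and $w$ when $|v-w|=0$ $\mu$-a.e., we get a Hilbert module $L^0_\mu(T\X)$ and its subspaces $L^p_\mu(T\X)$, see \cite{BPS,BG}.

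Let $\mathcal V$ be the space of finite sums $v=\sum_i\psi_i\nabla g_i$, where $g_i\in\Test$ and each $\psi_i$ is the sum of a constant and a bounded Sobolev function. Such a field is bounded, has divergence in $L^2(\mm)$, and has the quasi-continuous representative $\bar v=\sum_i\tilde\psi_i\bar\nabla g_i$. For $v,w\in\mathcal V$ the function $\la v,w\ra$ lies in $W^{1,2}\cap L^\infty$, and its quasi-continuous representative is $\la\bar v,\bar w\ra$. In particular $v/(1\vee|v|)\in\mathcal V$.

\begin{lemma}\label{lem:cap}
Let $\mu\ll\Cap$ be a finite Borel measure.
\begin{itemize}
\item[i)] If $\xi\in L^0_\mu(T\X)$ and $|\xi|\leq1$, there are $v_n\in\mathcal V$ with bounded support such that $|v_n|\leq1$ and $\int|\bar v_n-\xi|\,\d\mu\to0$.
\item[ii)] If $\psi\in W^{1,2}\cap L^\infty$, then $\|\psi\,\h_t\mu-\h_t(\tilde\psi\mu)\|_{L^1(\mm)}\to0$ as $t\downarrow0$.
\end{itemize}
\end{lemma}
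\begin{proof}\ \\
{\bf (i)} By Theorem \ref{thm:DGP}, $\xi$ is a limit in $\mu$-measure of finite sums $\sum_i\chi_{E_i}\bar\nabla g_i$. Each $\chi_{E_i}$ is a limit in $\mu$-measure of Lipschitz functions with bounded support. Hence $\bar v_n\to\xi$ in $\mu$-measure for some $v_n\in\mathcal V$ with bounded support. Replace $v_n$ by $v_n/(1\vee|v_n|)$ and use dominated convergence.

\noindent{\bf (ii)} For Borel $\zeta$ with $|\zeta|\leq1$, the Cauchy--Schwarz inequality for $\h_t\delta_x$ gives
\[
\int\zeta\big(\psi\,\h_t\mu-\h_t(\tilde\psi\mu)\big)\d\mm=\int\big(\h_t(\zeta\psi)-\tilde\psi\,\h_t\zeta\big)\d\mu\leq\int\big(\h_t(\psi^2)-2\tilde\psi\,\h_t\psi+\tilde\psi^2\big)^{1/2}\d\mu.
\]
The continuous functions $\h_t\psi$ and $\h_t(\psi^2)$ converge to $\psi$ and $\psi^2$ in $W^{1,2}(\X)$, hence to $\tilde\psi$ and $\tilde\psi^2$ in $\mu$-measure. They are uniformly bounded, so the last integral tends to $0$.
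\end{proof}

\begin{theorem}[Measure-valued Bochner inequality, {\cite[Lemma 3.2]{Sav}, \cite[Theorem 3.3.8]{Gig}}]\label{thm:gamma}
For $f,g\in\Test$ there is a finite signed measure $\Gamma_2(f,g)\ll\Cap$, bilinear and symmetric in $(f,g)$, such that for every $\psi\in W^{1,2}\cap L^\infty$
\begin{equation}\label{eq:gamma}
\int\psi\big(\la\nabla\Delta f,\nabla g\ra+\la\nabla f,\nabla\Delta g\ra\big)\d\mm=-\int\big\la\nabla\psi,\nabla\la\nabla f,\nabla g\ra\big\ra\,\d\mm-2\int\tilde\psi\,\d\Gamma_2(f,g).
\end{equation}
Moreover, $\Gamma_2(f,f)\geq\big(|\Hess f|_{\sf HS}^2+K|\nabla f|^2\big)\mm$.
\end{theorem}

\subsection{Functions of bounded variation}
For $f\in L^1(\mm)$ and $\Omega\subset\X$ open, $|Df|(\Omega)$ is the infimum of $\varliminf_n\int_\Omega\lip f_n\,\d\mm$ over locally Lipschitz functions $f_n$ converging to $f$ in $L^1(\Omega)$. If $|Df|(\X)<\infty$ we write $f\in BV(\X)$, and then $|Df|$ extends to a Borel measure. We need two standard properties \cite{Mir,AD,BG}.
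\begin{itemize}
\item[a)] There are Lipschitz functions $f_n$ with bounded support such that $f_n\to f$ in $L^1(\mm)$ and $(\lip f_n)\mm\to|Df|$ in duality with $C_b(\X)$. If $f$ is bounded, they can be taken uniformly bounded.
\item[b)] By the coarea formula, the truncations $f^{(n)}:=(-n)\vee f\wedge n$ satisfy $|Df^{(n)}|\leq|Df|$ and $|D(f-f^{(n)})|(\X)\to0$.
\end{itemize}

\begin{theorem}[Polar vector, {\cite{BG}}]\label{thm:polar}
Let $f\in BV(\X)$. Then $|Df|\ll\Cap$. If $f$ is bounded, there is $\nu_f\in L^0_{|Df|}(T\X)$ such that $|\nu_f|=1$ $|Df|$-a.e.\ and
\[
\int f\,\dive v\,\d\mm=-\int\la\bar v,\nu_f\ra\,\d|Df|\qquad\text{for every }v\in\mathcal V.
\]
\end{theorem}

Let $\mu\ll\Cap$ be finite and let $f\in BV(\X)$ be bounded, with $|Df|\ll\mu$. We put $D_\mu f:=\frac{\d|Df|}{\d\mu}\,\nu_f$. By Lemma \ref{lem:cap} i), this is the only element of $L^1_\mu(T\X)$ such that
\begin{equation}\label{eq:GG}
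\int f\,\dive v\,\d\mm=-\int\la\bar v,D_\mu f\ra\,\d\mu\qquad\text{for every }v\in\mathcal V,
\end{equation}
so it depends linearly on $f$. By b), the map $D_\mu$ extends by continuity to unbounded functions, with $D_\mu f=\lim_nD_\mu f^{(n)}$ in $L^1_\mu(T\X)$. The extension is linear and satisfies $|D_\mu f|\,\mu=|Df|$.

\begin{proposition}[Heat flow of a $BV$ function]\label{prop:heat}
Let $f\in BV(\X)$ be bounded and put $f_t:=\h_tf$. Then:
\begin{itemize}
\item[i)] $|\nabla f_t|\leq e^{-Kt}\,\h_t|Df|$ holds $\mm$-a.e.;
\item[ii)] $|\nabla f_t|-\h_t|Df|\to0$ in $L^1(\mm)$ as $t\downarrow0$;
\item[iii)] $\la v,\nabla f_t\ra-\h_t\big(\la\bar v,\nu_f\ra|Df|\big)\to0$ in $L^1(\mm)$ as $t\downarrow0$, for every $v\in\mathcal V$.
\end{itemize}
\end{proposition}
\begin{proof} Write $\sigma:=|Df|$.

\noindent{\bf (i)} This is known (cf.\ \cite{GH}), and we recall the argument. Take $f_n$ as in a). Then $f_n\to f$ in $L^2(\mm)$, so $\h_tf_n\to f_t$ in $W^{1,2}(\X)$. For $0\leq\psi\in L^2\cap L^\infty(\mm)$ we have $\h_t\psi\in C_b(\X)$, and \eqref{eq:BE} gives
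\[
\int\psi|\nabla f_t|\,\d\mm\leq e^{-Kt}\lim_n\int\h_t\psi\,\lip f_n\,\d\mm=e^{-Kt}\int\psi\,\h_t\sigma\,\d\mm.
\]

\noindent{\bf (ii)} Let $\eps>0$. By Lemma \ref{lem:cap} i) there is $w\in\mathcal V$ with $|w|\leq1$ and $\int\la\bar w,\nu_f\ra\,\d\sigma\geq\sigma(\X)-\eps$. Hence
\begin{equation}\label{eq:w}
\lim_{t\downarrow0}\int\la w,\nabla f_t\ra\,\d\mm=-\int f\,\dive w\,\d\mm\geq\sigma(\X)-\eps.
\end{equation}
Thus $\varliminf_{t\downarrow0}\int|\nabla f_t|\,\d\mm\geq\sigma(\X)$. It follows that the integral of the non-negative function $e^{-Kt}\h_t\sigma-|\nabla f_t|$ tends to $0$.

\noindent{\bf (iii)} Keep the same $w$. The inequality $\big|z-|z|w\big|^2\leq2|z|\big(|z|-\la z,w\ra\big)$, together with \eqref{eq:w} and (ii), gives
\[
\varlimsup_{t\downarrow0}\int\big|\nabla f_t-|\nabla f_t|\,w\big|\,\d\mm\leq\sqrt{2\eps\,\sigma(\X)},\qquad\int|\nu_f-\bar w|\,\d\sigma\leq\sqrt{2\eps\,\sigma(\X)}.
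\]
Put $\psi:=\la v,w\ra$. In the list
\[
\la v,\nabla f_t\ra,\qquad\psi\,|\nabla f_t|,\qquad\psi\,\h_t\sigma,\qquad\h_t(\tilde\psi\sigma),\qquad\h_t\big(\la\bar v,\nu_f\ra\sigma\big),
\]
consecutive terms are at $L^1(\mm)$-distance at most $\|v\|_\infty\sqrt{2\eps\,\sigma(\X)}+o(1)$, by the two bounds above, by (ii) and by Lemma \ref{lem:cap} ii). As $\eps$ is arbitrary, the claim follows.
\end{proof}

\section{Main result}

\subsection{The Gram matrix along the heat flow}\label{ss:gram}
For a $2\times2$ matrix $G$ with positive trace, set
\[
\rho(G):=\sqrt{\tr G},\qquad\kappa(G):=\frac{\det G}{(\tr G)^2},
\]
and let $\rho(0)=\kappa(0)=0$. If $G$ is symmetric and non-negative, then $0\leq\kappa\leq\frac14$, and $\kappa=0$ exactly when $G$ has rank at most one.

Fix bounded $f^1,f^2\in BV(\X)$. For $t\in(0,1]$ put $f^i_t:=\h_tf^i\in\Test$ and
\[
G^{ij}_t:=\la\bar\nabla f^i_t,\bar\nabla f^j_t\ra,\qquad\rho_t:=\rho(G_t),\qquad\kappa_t:=\kappa(G_t).
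\]
These functions are defined $\Cap$-a.e. We also put
\[
H_t^2:=\sum_i|\Hess f^i_t|^2_{\sf HS},\qquad\gamma^{ij}_t:=\Gamma_2(f^i_t,f^j_t)-KG^{ij}_t\,\mm,\qquad\gamma_t:=\gamma^{11}_t+\gamma_t^{22}.
\]
Applying Theorem \ref{thm:gamma} to $f^1_t$, $f^2_t$ and $f^1_t\pm f^2_t$, we get
\begin{equation}\label{eq:gammabounds}
\gamma_t\ll\Cap,\qquad H_t^2\,\mm\leq\gamma_t,\qquad|\gamma_t^{ij}|\leq\gamma_t.
\end{equation}
By Proposition \ref{prop:heat} i),
\begin{equation}\label{eq:Lambda}
\int\rho_t\,\d\mm\leq\Lambda:=e^{|K|}\big(|Df^1|+|Df^2|\big)(\X)\qquad\text{for every }t\in(0,1].
\end{equation}
On $\{\rho_t>0\}$ we write $\nabla\rho_t:=\nabla(\tr G_t)/(2\rho_t)$.

\begin{lemma}[Refined Kato inequality]\label{lem:kato}
We have $|\nabla G^{ij}_t|\leq2\rho_tH_t$ $\mm$-a.e., and
\[
|\nabla\rho_t|^2\leq\Big(1-\frac{\kappa_t}2\Big)H_t^2\qquad\mm\text{-a.e.\ on }\{\rho_t>0\}.
\]
\end{lemma}
\begin{proof}
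The first bound follows from \eqref{eq:hess}. For the second, drop $t$ from the notation and let $w:=\nabla(\tr G)$. As the Hessians are symmetric, only the symmetric part of $\nabla f^i\otimes w$ pairs with $\Hess f^i$, and its squared norm is $\frac12\big(|\nabla f^i|^2|w|^2+\la\nabla f^i,w\ra^2\big)$. Thus \eqref{eq:hess} gives
\[
|w|^2=2\sum_i\Hess f^i(\nabla f^i,w)\leq2H\Big(\frac{\rho^2|w|^2+\sum_i\la\nabla f^i,w\ra^2}{2}\Big)^{1/2}.
\]
Let $\lambda_1\geq\lambda_2$ be the eigenvalues of $G$. Then $\sum_i\la\nabla f^i,w\ra^2\leq\lambda_1|w|^2$. Also $\lambda_2=\det G/\lambda_1\geq\kappa\rho^2$, so $\lambda_1\leq(1-\kappa)\rho^2$. Therefore $|w|^2\leq4\rho^2(1-\kappa/2)H^2$.
\end{proof}

\begin{lemma}[Evolution of functions of $G_t$]\label{lem:evol}
Let $\Phi:\R^{2\times2}\to\R$ be smooth and vanish near $0$. Denote its first and second partial derivatives by $\Phi_{ij}$ and $\Phi_{ij,kl}$. Then $t\mapsto\int\Phi(G_t)\,\d\mm$ is of class $C^1$ on $(0,1]$ and, summing over repeated indices,
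\begin{equation}\label{eq:evol}
\begin{split}
\frac{\d}{\d t}\int\Phi(G_t)\,\d\mm={}&-\int\Phi_{ij,kl}(G_t)\,\la\nabla G^{ij}_t,\nabla G^{kl}_t\ra\,\d\mm\\
&-2\int\Phi_{ij}(G_t)\,\d\gamma^{ij}_t-2K\int\Phi_{ij}(G_t)\,G^{ij}_t\,\d\mm.
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
The curves $t\mapsto f^i_t$ are $C^1$ with values in $W^{1,2}(\X)$. Hence $t\mapsto G_t^{ij}$ is $C^1$ with values in $L^1(\mm)$, and
\[
\partial_tG^{ij}_t=\la\nabla\Delta f^i_t,\nabla f^j_t\ra+\la\nabla f^i_t,\nabla\Delta f^j_t\ra.
\]
Moreover $G_t$ is bounded in $L^\infty(\mm)$, locally uniformly in $t$. By dominated convergence, $\int\Phi(G_t)\,\d\mm$ has the continuous derivative $\int\Phi_{ij}(G_t)\,\partial_tG^{ij}_t\,\d\mm$. The function $\Phi_{ij}(G_t)$ belongs to $W^{1,2}\cap L^\infty$, and it is quasi-continuous by Theorem \ref{thm:DGP} i). Using it as $\psi$ in \eqref{eq:gamma} yields \eqref{eq:evol}.
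\end{proof}

\begin{remark}{\rm
The second term in \eqref{eq:evol} would be meaningless if $G_t$ were only known $\mm$-a.e. For instance, on the closed unit disc and for smooth $f$ with vanishing normal derivative, $\Gamma_2(f,f)$ is the sum of $|\Hess f|^2_{\sf HS}\,\mm$ and of $|\nabla f|^2$ times the length measure of the boundary.
\fr}\end{remark}

We apply \eqref{eq:evol} twice. The first choice of $\Phi$ is a smoothed version of $\rho$.

\begin{proposition}[Finite dissipation]\label{prop:diss}
There is a bounded non-increasing $C^1$ function $\mathcal E:(0,1]\to\R$ such that
\begin{equation}\label{eq:diss}
\int_{\{\rho_t\geq1\}}\frac{\kappa_t}{\rho_t}\,\d\gamma_t\leq-2\,\mathcal E'(t)\qquad\text{for every }t\in(0,1].
\end{equation}
\end{proposition}
\begin{proof}
Let $\beta:\R\to\R$ be smooth and convex, with $\beta=0$ on $(-\infty,\frac12]$ and $\beta'=1$ on $[1,\infty)$. Then $0\leq\beta'\leq1$, and $0\leq\beta(r)\leq r$ for $r\geq0$. Take $\Phi:=\beta\circ\rho$, extended by $0$ to matrices with non-positive trace. Formula \eqref{eq:evol} becomes
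\[
\frac{\d}{\d t}\int\beta(\rho_t)\,\d\mm=-\int\beta''(\rho_t)|\nabla\rho_t|^2\,\d\mm-\int\frac{\beta'(\rho_t)}{\rho_t}\,\d\big(\gamma_t-|\nabla\rho_t|^2\mm\big)-K\int\beta'(\rho_t)\rho_t\,\d\mm.
\]
By Lemma \ref{lem:kato} and \eqref{eq:gammabounds}, on $\{\rho_t>0\}$ we have the inequality of measures
\[
\gamma_t-|\nabla\rho_t|^2\mm\geq\gamma_t-\Big(1-\frac{\kappa_t}2\Big)\gamma_t=\frac{\kappa_t}2\,\gamma_t.
\]
In view of \eqref{eq:Lambda}, the function $\mathcal E(t):=\int\beta(\rho_t)\,\d\mm-|K|\Lambda t$ is bounded and satisfies \eqref{eq:diss}. In particular it is non-increasing.
\end{proof}

The second choice of $\Phi$ selects the matrices that are both large and far from rank one.

\begin{proposition}[No concentration away from rank one]\label{prop:noconc}
For every $\eps\in(0,1)$ there are $T\in(0,1)$ and $M\geq1$ such that
\[
\int_{\{\rho_t\geq2M,\ \kappa_t\geq2\eps\}}\rho_t\,\d\mm\leq\eps\qquad\text{for every }t\in(0,T].
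\]
\end{proposition}
\begin{proof}
Let $\eta:\R\to[0,1]$ be smooth, with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. For $M\geq1$ define
\[
\Phi^M:=\rho\;\eta\Big(\frac\rho M\Big)\,\eta\Big(\frac\kappa\eps\Big),
\]
extended by $0$ to matrices with non-positive trace. In this proof $C$ denotes constants depending only on $\eps$ and $\eta$, and in particular not on $M$.

The function $\kappa$ is smooth and $0$-homogeneous on $\{\tr G>0\}$, and the entries of a non-negative symmetric matrix are bounded by its trace. Hence, on such matrices,
\[
|\Phi^M_{ij}|\leq C\rho^{-1}\chi_S,\qquad|\Phi^M_{ij,kl}|\leq C\rho^{-3}\chi_S,\qquad\text{where }S:=\{\rho\geq M,\ \kappa\geq\eps\}.
\]
Insert these bounds in \eqref{eq:evol}, and use $|\nabla G_t^{ij}|\leq2\rho_tH_t$, \eqref{eq:gammabounds} and \eqref{eq:Lambda}. Since $\rho\geq1$ and $1\leq\kappa/\eps$ on $S$, Proposition \ref{prop:diss} gives
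\[
\Big|\frac{\d}{\d t}\int\Phi^M(G_t)\,\d\mm\Big|\leq C\int_{\{G_t\in S\}}\frac1{\rho_t}\,\d\gamma_t+C|K|\Lambda\leq C\big(-\mathcal E'(t)+|K|\Lambda\big).
\]
As $\mathcal E$ is bounded and monotone, it has a finite limit $\mathcal E(0^+)$. For $0<t\leq T$ we obtain
\[
\int\Phi^M(G_t)\,\d\mm\leq\int\Phi^M(G_T)\,\d\mm+C\big(\mathcal E(0^+)-\mathcal E(T)+|K|\Lambda T\big).
\]
First choose $T$ so small that the last term is at most $\eps$. Then choose $M\geq1\vee\|\rho_T\|_\infty$, so that $\Phi^M(G_T)=0$. It remains to note that $\Phi^M\geq0$, and that $\Phi^M=\rho$ on $\{\rho\geq2M,\ \kappa\geq2\eps\}$.
\end{proof}

\subsection{The rank-one theorem}
For two elements $v,w$ of a Hilbert space or of a Hilbert module, set
\[
\vartheta(v,w):=|v+w|+|v-w|-2\big(|v|\vee|w|\big).
\]

\begin{lemma}\label{lem:theta}
Let $G$ be the Gram matrix of $v,w$. Then $0\leq\vartheta(v,w)\leq2\sqrt{2\kappa(G)}\,\rho(G)$, and $\vartheta(v,w)$ vanishes exactly where $\det G$ does.
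\end{lemma}
\begin{proof}
All the quantities depend only on $G$, so we may assume that $v,w\in\R^2$, with $|v|\geq|w|$ and $v\neq0$. The triangle inequality for $2v=(v+w)+(v-w)$ gives $\vartheta\geq0$, and equality forces $v$ and $w$ to be parallel. Write $w=sv+w^\perp$, with $|s|\leq1$ and $w^\perp$ orthogonal to $v$. Then $\vartheta\leq2|w^\perp|=2\sqrt{\det G}/|v|$, and $|v|\geq\rho/\sqrt2$.
\end{proof}

We can now pass from the heat flow to the measures.

\begin{theorem}[Rank-one theorem]\label{thm:rankone}
Let $(\X,\sfd,\mm)$ be an $\RCD(K,\infty)$ space.
\begin{itemize}
\item[i)] For all $f,g\in BV(\X)$, the measure $|D(f+g)|+|D(f-g)|-2\big(|Df|\vee|Dg|\big)$ is absolutely continuous with respect to $\mm$.
\item[ii)] Let $(f^i)_i\subset BV(\X)$ be a finite or countable family, and let $\mu\ll\Cap$ be a finite measure with $|Df^i|\ll\mu$ for every $i$. Then there are a vector field $n\in L^\infty_\mu(T\X)$ and Borel functions $a^i:\X\to\R$ such that
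\[
D_\mu f^i=a^i\,n\qquad\mu^s\text{-a.e., for every }i.
\]
\end{itemize}
In particular, the polar matrix of a map $F\in BV(\X)^k$ has rank one almost everywhere with respect to the singular part of its total variation.
\end{theorem}
\begin{proof}\ \\
{\bf (i)} Call $\Theta$ the measure in the statement. For $\mu:=|Df|+|Dg|$, the linearity of $D_\mu$ gives
\begin{equation}\label{eq:Theta}
\Theta=\vartheta(D_\mu f,D_\mu g)\,\mu\geq0.
\end{equation}
So the claim is that $\vartheta(D_\mu f,D_\mu g)=0$ $\mu^s$-a.e. The function $\vartheta$ is Lipschitz, and $D_\mu f^{(n)}\to D_\mu f$, $D_\mu g^{(n)}\to D_\mu g$ in $L^1_\mu(T\X)$. We may therefore assume that $f$ and $g$ are bounded.

Use the notation of Subsection \ref{ss:gram} with $(f^1,f^2)=(f,g)$, and put $\vartheta_t:=\vartheta(\nabla\h_tf,\nabla\h_tg)$. Since $\h_t$ preserves order,
\[
\h_t\Theta\leq\h_t|D(f+g)|+\h_t|D(f-g)|-2\big(\h_t|Df|\vee\h_t|Dg|\big).
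\]
By Proposition \ref{prop:heat} ii), applied to $f$, $g$ and $f\pm g$, the difference between the right-hand side and $\vartheta_t$ tends to $0$ in $L^1(\mm)$. Thus
\begin{equation}\label{eq:compare}
\lim_{t\downarrow0}\int(\h_t\Theta-\vartheta_t)^+\,\d\mm=0.
\end{equation}

Fix $\eps\in(0,1)$ and take $T,M$ from Proposition \ref{prop:noconc}. Lemma \ref{lem:theta} shows that $\vartheta_t\leq2\rho_t$ everywhere, and that $\vartheta_t\leq4\sqrt\eps\,\rho_t$ on $\{\kappa_t<2\eps\}$. Splitting $\X$ into $\{\rho_t<2M\}$, $\{\kappa_t<2\eps\}$ and the rest, we find
\[
\int(\vartheta_t-4M)^+\,\d\mm\leq4\sqrt\eps\,\Lambda+2\eps\qquad\text{for every }t\in(0,T].
\]
Together with \eqref{eq:compare}, this gives, for every continuous $\psi:\X\to[0,1]$ with bounded support,
\[
\int\psi\,\d\Theta=\lim_{t\downarrow0}\int\psi\,\h_t\Theta\,\d\mm\leq4M\int\psi\,\d\mm+4\sqrt\eps\,\Lambda+2\eps.
\]
Let $E$ be a non-empty compact set with $\mm(E)=0$. Choosing $\psi=(1-j\,\sfd(\cdot,E))^+$ and letting $j\to\infty$, we get $\Theta(E)\leq4\sqrt\eps\,\Lambda+2\eps$. Hence $\Theta(E)=0$, and $\Theta\ll\mm$ by inner regularity.

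\noindent{\bf (ii)} Identity \eqref{eq:Theta} holds for the present $\mu$ and for every pair $f^i,f^j$. By (i) and Lemma \ref{lem:theta},
\[
\la D_\mu f^i,D_\mu f^j\ra^2=|D_\mu f^i|^2\,|D_\mu f^j|^2\qquad\mu^s\text{-a.e.}
\]
Define $n:=D_\mu f^i/|D_\mu f^i|$ on the set where $i$ is the first index with $|D_\mu f^i|>0$, and $n:=0$ where there is no such index. Then the functions $a^j:=\la D_\mu f^j,n\ra$ have the required property.
\end{proof}

\subsection{The chain rule}
The starting point is a Leibniz rule, in which the values of the factors are weak limits of their heat flows.

\begin{lemma}[Leibniz rule]\label{lem:leib}
Let $f,g\in BV(\X)$ be bounded, and let $\mu\ll\Cap$ be a finite measure with $|Df|,|Dg|\ll\mu$. Suppose that $t_j\downarrow0$ and that $\h_{t_j}f\to f^*$, $\h_{t_j}g\to g^*$ weakly$^*$ in $L^\infty(\mu)$. Then
\[
D_\mu(fg)=f^*D_\mu g+g^*D_\mu f.
\]
\end{lemma}
\begin{proof}
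From the definition of total variation, $fg\in BV(\X)$ and $|D(fg)|\ll\mu$. Let $v\in\mathcal V$. Then $(\h_tf)v\in\mathcal V$, so \eqref{eq:GG} and Proposition \ref{prop:heat} iii) give
\[
\begin{split}
\int(\h_tf)\,g\,\dive v\,\d\mm&=\int g\,\dive\big((\h_tf)v\big)\,\d\mm-\int g\,\la v,\nabla\h_tf\ra\,\d\mm\\
&=-\int\h_tf\,\la\bar v,D_\mu g\ra\,\d\mu-\int\h_tg\,\la\bar v,D_\mu f\ra\,\d\mu+o(1).
\end{split}
\]
Let $t=t_j\to0$ and recall that \eqref{eq:GG} characterizes $D_\mu(fg)$.
\end{proof}

To treat functions that are not $C^1$, we use the following Euclidean result of Alberti and Marchese.

\begin{theorem}[Decomposability bundle, {\cite[Theorem 1.1 and Section 5]{AM}}]\label{thm:AM}
Let $\lambda$ be a compactly supported finite measure on $\R^k$. There is a Borel family of linear subspaces $V(y)\subset\R^k$ with the following properties.
\begin{itemize}
\item[i)] For every Lipschitz $\varphi:\R^k\to\R$ and $\lambda$-a.e.\ $y$, the restriction of $\varphi$ to $y+V(y)$ is differentiable at $y$. We denote its gradient by $\nabla_V\varphi(y)\in V(y)$.
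\item[ii)] If $\tau\in L^1(\lambda;\R^k)$ and the distribution $\dive(\tau\lambda)$ is a finite measure, then $\tau(y)\in V(y)$ for $\lambda$-a.e.\ $y$, and $\int\nabla_V\varphi\cdot\tau\,\d\lambda=-\int\varphi\,\d\big(\dive(\tau\lambda)\big)$ for every Lipschitz $\varphi$.
\end{itemize}
\end{theorem}

\begin{theorem}[Chain rule]\label{thm:chain}
Let $(\X,\sfd,\mm)$ be an $\RCD(K,\infty)$ space, let $F=(f^1,\ldots,f^k)\in BV(\X)^k$ be bounded, and put $\mu:=\sum_i|Df^i|$. There are Borel maps $F^\pm:\X\to\R^k$ such that, for every $\varphi\in C(\R^k)$,
\begin{equation}\label{eq:weaklim}
\h_t(\varphi\circ F)\longrightarrow\tfrac12\big(\varphi(F^+)+\varphi(F^-)\big)\qquad\text{weakly$^*$ in }L^\infty(\mu)\text{ as }t\downarrow0.
\end{equation}
The set $J:=\{F^+\neq F^-\}$ is $\mu^a$-negligible. If $\varphi:\R^k\to\R$ is Lipschitz and $\varphi(0)=0$, then $\varphi\circ F\in BV(\X)$, $|D(\varphi\circ F)|\ll\mu$, and the following hold.
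\begin{itemize}
\item[i)] There is $\zeta\in L^0_\mu(T\X)$, independent of $\varphi$, such that
\[
D_\mu(\varphi\circ F)=\big(\varphi(F^+)-\varphi(F^-)\big)\,\zeta\qquad\mu\text{-a.e.\ on }J.
\]
\item[ii)] Let $R(x)\subset\R^k$ be the range of the matrix $\big(\la D_\mu f^i,D_\mu f^j\ra(x)\big)_{ij}$. For $\mu$-a.e.\ $x\notin J$, the restriction of $\varphi$ to $F^+(x)+R(x)$ is differentiable at $F^+(x)$. Denoting its gradient by $p(x)\in R(x)$, we have
\[
D_\mu(\varphi\circ F)=\sum_ip_i\,D_\mu f^i\qquad\mu\text{-a.e.\ on }\X\setminus J.
\]
\end{itemize}
Moreover, $R(x)$ is a line for $\mu^s$-a.e.\ $x$.
\end{theorem}
\begin{proof}
The last assertion follows from Theorem \ref{thm:rankone}, since $\sum_i|D_\mu f^i|=1$ $\mu$-a.e.

Let $Q\subset\R^k$ be a closed cube, centred at $0$, that contains the values of $F$. Let $\varphi$ be Lipschitz on $Q$. On any open set we can approximate $F$ by locally Lipschitz maps with values in $Q$, and this shows that $\varphi\circ F-\varphi(0)\in BV(\X)$, with total variation at most ${\rm Lip}(\varphi|_Q)\,\mu$. Put
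\[
L(\varphi):=D_\mu\big(\varphi\circ F-\varphi(0)\big).
\]
Then $L$ is linear, $L(1)=0$ and $|L(\varphi)|\leq{\rm Lip}(\varphi|_Q)$. For the coordinate functions $y_i$ we have $L(y_i)=D_\mu f^i$.

\smallskip
\noindent\textsc{Step 1: the values $F^\pm$.} By weak$^*$ compactness and the separability of $C(Q)$, any sequence of times tending to $0$ has a subsequence $(t_j)$ with the following property. There is a Borel family $(A_x)_{x\in\X}$ of probability measures on $Q$ such that, for all $\varphi\in C(Q)$, the functions $\h_{t_j}(\varphi\circ F)$ converge weakly$^*$ in $L^\infty(\mu)$ to $A(\varphi)(x):=\int\varphi\,\d A_x$. By Lemma \ref{lem:leib},
\begin{equation}\label{eq:sine}
L(\varphi\psi)=A(\varphi)L(\psi)+A(\psi)L(\varphi)\qquad\text{for all Lipschitz }\varphi,\psi.
\end{equation}
Write $\Cov(\varphi,\psi):=A(\varphi\psi)-A(\varphi)A(\psi)$ and $\Var(\varphi):=\Cov(\varphi,\varphi)$. Expanding $L((\varphi\psi)\ell)=L(\varphi(\psi\ell))$ by means of \eqref{eq:sine}, we get $\Cov(\varphi,\psi)L(\ell)=\Cov(\psi,\ell)L(\varphi)$. The choices $\psi=\ell$ and $\psi=\varphi$ give
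\begin{equation}\label{eq:cov}
\Cov(\varphi,\ell)\,L(\ell)=\Var(\ell)\,L(\varphi),\qquad\Var(\varphi)\,L(\ell)=\Cov(\varphi,\ell)\,L(\varphi).
\end{equation}
Up to a $\mu$-null set, $\X$ splits into $k$ Borel sets, on each of which $|L(\ell)|>0$ for one of the coordinate functions $\ell$. We work on one of these sets, and all identities below hold $\mu$-a.e.\ there.

Where $\Var(\ell)=0$ we have $\Cov(\varphi,\ell)=0$, hence $\Var(\varphi)=0$ by \eqref{eq:cov}. Taking $\varphi=y_1,\ldots,y_k$, we see that $A_x$ is a Dirac mass. We call its location $F^+(x)=F^-(x)$.

Where $\Var(\ell)>0$, the identities \eqref{eq:cov} give
\[
L(\varphi)=c(\varphi)\,L(\ell)\quad\text{with }c(\varphi):=\frac{\Cov(\varphi,\ell)}{\Var(\ell)},\qquad\Var(\varphi)\Var(\ell)=\Cov(\varphi,\ell)^2.
\]
This is the equality case of the Cauchy--Schwarz inequality, so $\varphi-c(\varphi)(x)\,\ell$ is constant $A_x$-a.e. With $\varphi=y_1,\ldots,y_k$, we find that $A_x$ lives on a line parametrized by $\ell$. With $\varphi=\ell^2$, we find that it has exactly two atoms. Call them $F^\pm(x)$, with $\ell(F^+)>\ell(F^-)$; these maps are Borel. Then
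\[
c(\varphi)=\frac{\varphi(F^+)-\varphi(F^-)}{\ell(F^+)-\ell(F^-)},
\]
which proves i) with $\zeta:=L(\ell)/\big(\ell(F^+)-\ell(F^-)\big)$. Comparing $c(\ell^2)=\ell(F^+)+\ell(F^-)$ with $L(\ell^2)=2A(\ell)L(\ell)$, we see that both atoms have mass $\frac12$.

By \eqref{eq:sine}, $A(\ell)L(\ell)=\frac12L(\ell^2)$ and $A(\varphi)L(\ell)=L(\varphi\ell)-A(\ell)L(\varphi)$. Thus $L$ determines $A$, the limit does not depend on the subsequence, and \eqref{eq:weaklim} follows. For Lipschitz $\varphi$ we also have $\h_t(\varphi\circ F)-\varphi\circ F\to0$ in $L^1(\mm)$. Hence $A_x=\delta_{F(x)}$ for $\mu^a$-a.e.\ $x$, and $\mu^a(J)=0$.

\smallskip
\noindent\textsc{Step 2: functions of class $C^1$.} Put $F_s:=(1-s)F^-+sF^+$. We claim that
\begin{equation}\label{eq:volpert}
L(\varphi)=\sum_i\Big(\int_0^1\partial_i\varphi(F_s)\,\d s\Big)D_\mu f^i\qquad\text{for every }\varphi\in C^1(\R^k).
\end{equation}
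On $J$ this follows from i), applied to $\varphi-\varphi(0)$ and to the coordinates. Outside $J$, identity \eqref{eq:sine} gives it for polynomials, by induction on the degree. The general case follows because polynomials are dense in $C^1(Q)$.

\smallskip
\noindent\textsc{Step 3: Lipschitz functions.} Let $\lambda:=\int_0^1(F_s)_*\mu\,\d s$, and let $V$ be given by Theorem \ref{thm:AM}. For $\xi\in L^\infty_\mu(T\X)$ define $\tau_\xi\in L^\infty(\lambda;\R^k)$ by
\begin{equation}\label{eq:tau}
\int\omega\cdot\tau_\xi\,\d\lambda=\int_0^1\!\!\int\sum_i\omega_i(F_s)\,\la D_\mu f^i,\xi\ra\,\d\mu\,\d s\qquad\text{for bounded Borel }\omega:\R^k\to\R^k.
\end{equation}
The map $\xi\mapsto\tau_\xi$ is linear, and $\|\tau_\xi\|_{L^1(\lambda)}\leq\int|\xi|\,\d\mu$.

Let $v\in\mathcal V$ have bounded support, so that $\dive v\in L^1(\mm)$ has zero integral. For smooth $\varphi$, formulas \eqref{eq:volpert} and \eqref{eq:GG} give
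\[
\int\nabla\varphi\cdot\tau_{\bar v}\,\d\lambda=\int\la L(\varphi),\bar v\ra\,\d\mu=-\int(\varphi\circ F)\,\dive v\,\d\mm.
\]
Hence $\dive(\tau_{\bar v}\lambda)=F_*\big((\dive v)\,\mm\big)$ is a finite measure. By Theorem \ref{thm:AM} ii) and \eqref{eq:GG}, for $\xi=\bar v$ and every Lipschitz $\varphi$ we have
\begin{equation}\label{eq:lipchain}
\tau_\xi\in V\quad\lambda\text{-a.e.},\qquad\int\nabla_V\varphi\cdot\tau_\xi\,\d\lambda=\int\la L(\varphi),\xi\ra\,\d\mu.
\end{equation}
By Lemma \ref{lem:cap} i), both properties extend to all $\xi\in L^\infty_\mu(T\X)$.

Fix $e\in\R^k$ and let $\omega(y)$ be the orthogonal projection of $e$ onto $V(y)^\perp$. Choose $\xi:=\chi_{\X\setminus J}\sum_i\omega_i(F^+)D_\mu f^i$. By \eqref{eq:tau} and \eqref{eq:lipchain}, $\int|\xi|^2\,\d\mu=\int\omega\cdot\tau_\xi\,\d\lambda=0$. So $\omega(F^+(x))\in R(x)^\perp$ for $\mu$-a.e.\ $x\notin J$. Letting $e$ run over a basis, we obtain $R(x)\subset V(F^+(x))$ for $\mu$-a.e.\ $x\notin J$.

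Since $(F^+)_*(\chi_{\X\setminus J}\,\mu)\leq\lambda$, the differentiability claimed in ii) now follows from Theorem \ref{thm:AM} i), and $p(x)$ is the projection of $\nabla_V\varphi(F^+(x))$ onto $R(x)$. Finally, the second identity in \eqref{eq:lipchain}, tested with all $\xi$ vanishing on $J$, gives
\[
L(\varphi)=\sum_i(\nabla_V\varphi)_i(F^+)\,D_\mu f^i=\sum_ip_i\,D_\mu f^i\qquad\mu\text{-a.e.\ on }\X\setminus J.\qedhere
\]
\end{proof}

Statement \eqref{eq:intro} makes sense on any metric measure space. The last example shows what happens without a curvature bound.

\begin{example}[The tripod]\label{ex:tripod}{\rm
Let $\X$ consist of three unit segments glued at a common endpoint $o$, with the length distance and the length measure. This space is doubling, supports a $1$-Poincar\'e inequality and is infinitesimally Hilbertian. A function with constant values $a_1,a_2,a_3$ on the three legs has total variation
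\[
\Big(\min_{c\in\R}\sum_i|a_i-c|\Big)\delta_o=\big(\max_ia_i-\min_ia_i\big)\delta_o.
\]
Let $f$ and $g$ be the indicator functions of the first and of the second leg.
\begin{itemize}
\item[a)] We have $|Df|=|Dg|=|D(f+g)|=\delta_o$ and $|D(f-g)|=2\delta_o$. The measure in \eqref{eq:intro} is then $\delta_o$, so the rank-one theorem fails.
\item[b)] The proof breaks down already at Proposition \ref{prop:heat}. By symmetry, $\h_tf(o)=\frac13$ for every $t>0$. Hence $\varliminf_{t\downarrow0}\int|\nabla\h_tf|\,\d\mm\geq\frac43$, whereas $|Df|(\X)=1$.
\end{itemize}
\fr}\end{example}

\end{document}
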